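\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Mixing Operators Induced by Odometers]{A Short Proof of the Mixing Characterization for Operators Induced by Odometers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An odometer with a product probability measure induces a composition operator on $L^p$. Bongiorno, D'Aniello, Darji and Di Piazza proved that, for alphabets of bounded size, this operator is mixing exactly when the largest weight in the $n$th coordinate tends to $1$. We give a short proof from the definitions. Necessity is one application of the triangle inequality, and sufficiency is an explicit formula together with one congruence. The method also covers unbounded alphabets and the characterization of transitivity.
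\end{abstract}
\maketitle

\section{Introduction}

Linear dynamics studies the iterates of bounded operators; see \cite{BM} and \cite{GP} for introductions. Much of the subject is tested on classes of operators whose behavior can be read off from a sequence of parameters. The model is the class of weighted shifts, for which transitivity was characterized by Salas \cite{S} and mixing by Costakis and Sambarino \cite{CS}.

Composition operators on $L^p$ form a larger class. Bayart, Darji and Pires \cite{BDP} characterized the transitive and the mixing ones. For a bimeasurable bijection of a probability space, their criteria ask for sets of measure close to $1$ which are disjoint from their images under suitable iterates. These criteria were extended in \cite{GG}.

Bongiorno, D'Aniello, Darji and Di Piazza \cite{BDDD} applied them to odometers with product measures. Their main theorem says that, when the alphabets have bounded size, mixing is equivalent to the coordinate measures concentrating on single digits. They also characterized transitivity. More recently, Darji, Gomes and Var\~ao \cite{DGV} showed that several notions of chaos coincide for these operators, and Bayart and Matheron \cite{BM26} characterized mixing with no restriction on the alphabets.

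In this article we give a simpler proof of the main theorem of \cite{BDDD}. There, necessity is obtained by passing from functions to sets through the criterion of \cite{BDP}, and then arguing by contradiction through three lemmas on large sets. We do not pass to sets at all. Suitable iterates of the odometer carry one coordinate slice onto another, so the restriction of a function $\varphi$ to one slice equals the restriction of its image to the other. This restriction cannot be close to both $0$ and $1$. The resulting inequality \eqref{key} replaces the criterion and all three lemmas. For sufficiency, we write down the required function, and a congruence replaces the case analysis of carries. No result on linear dynamics is quoted in the proofs.

Several ingredients are borrowed. The sets that fix two consecutive digits come from \cite[Lemma 4.1]{BDDD}, and the slices and the iterates that change a single digit come from \cite[Lemma 4.2]{BDDD}. Our Lemma~\ref{glue} is a direct form of the sufficiency half of the criteria in \cite{BDP}. The level sets in Section~5 follow the necessity half, and a similar passage to the later coordinates occurs in the proof of \cite[Theorem C]{DGV}.

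We also treat unbounded alphabets, to show that the brevity does not depend on the special case. Priority for a characterization in that generality belongs to \cite{BM26}. We rely on the introduction of that paper for this attribution and have not compared the two arguments line by line.

Section~2 fixes notation and Section~3 states the results. The main theorem is proved in Section~4.1 and extended in Section~4.2. Section~5 deals with transitivity.

\section{Basic Notions and Background Results}

\subsection{Transitivity and Mixing}
\begin{Definition}
Let $T$ be a bounded operator on a Banach space. We call $T$ \emph{transitive} if, whenever $U$ and $V$ are nonempty open sets, $T^k(U)$ meets $V$ for some $k\ge1$. We call $T$ \emph{mixing} if, for all such $U$ and $V$, this happens for every sufficiently large $k$.
\end{Definition}

\subsection{Odometers}
Fix integers $\alpha_i\ge2$ for $i\ge0$, and put
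\[
A_i=\{0,\dots,\alpha_i-1\},\qquad \A=\prod_{i\ge0}A_i,\qquad \beta_0=1,\qquad \beta_{i+1}=\alpha_i\beta_i .
\]
The \emph{odometer} $f:\A\to\A$ adds $1$ to the coordinate $x_0$ and carries to the right. It is a homeomorphism. If $k=\sum_i k_i\beta_i$ with $k_i\in A_i$, then $f^k$ adds $(k_0,k_1,\dots)$ with carries. Equivalently, writing $r_m(x)=\sum_{i<m}x_i\beta_i\in[0,\beta_m)$, we have
\begin{equation}\label{res}
r_m(f^k(x))\equiv r_m(x)+k \pmod{\beta_m}\qquad\text{for all } m\ge0 .
\end{equation}

\subsection{Measures and Composition Operators}
Let $\mu_i$ be a probability measure on $A_i$ giving positive weight to every digit, and let $\mu=\bigotimes_i\mu_i$. We allow $\mu$ to have atoms. Fix $1\le p<\infty$, and write $\|\cdot\|$ for the norm of $L^p(\mu)$, with real or complex scalars. As in \cite{BDDD}, we assume throughout that
\[
T_f\varphi=\varphi\circ f
\]
defines a bounded operator on $L^p(\mu)$. The Borel functions depending on finitely many coordinates are bounded and are dense in $L^p(\mu)$.

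\section{Main Results}

Let $\eta_n=\max_{a\in A_n}\mu_n(a)$. The main theorem is \cite[Theorem 3.1]{BDDD}.

\begin{Theorem}\label{main} {\em (Mixing Characterization)}
If $\sup_n\alpha_n<\infty$, then $T_f$ is mixing if and only if $\eta_n\to1$.
\end{Theorem}

Boundedness cannot be dropped, by \cite[Example 3.3]{BDDD}. In general, what matters is how much $\mu_n$ overlaps its translates. Extend $\mu_n$ by zero to $\Z$, and set
\[
\omega_n=\max_{d\in\Z\setminus\{0\}}\ \sum_{a\in\Z}\min\{\mu_n(a),\mu_n(a+d)\}.
\]
The sum is the same for $d$ and $-d$, and it vanishes when $|d|\ge\alpha_n$.

\begin{Theorem}\label{general} {\em (Mixing for Arbitrary Alphabets)}
The operator $T_f$ is mixing if and only if $\omega_n\to0$.
\end{Theorem}

For $i\le j$, give $\A_{i,j}=\prod_{s=i}^jA_s$ the measure $\mu_{i,j}=\bigotimes_{s=i}^j\mu_s$. Add its elements with carries, discarding the last carry. Let $\psi_{i,j}$ be the largest measure of a set $A\subseteq\A_{i,j}$ such that $A\cap(A+h)=\emptyset$ for some $h\in\A_{i,j}$.

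\begin{Theorem}\label{trans} {\em (Transitivity Characterization)}
The following are equivalent:
\begin{enumerate}
\item[(a)] $T_f$ is transitive;
\item[(b)] $\sup_{i\le j}\psi_{i,j}=1$;
\item[(c)] $\lim_{j\to\infty}\psi_{i,j}=1$ for every $i$.
\end{enumerate}
\end{Theorem}

This contains \cite[Theorem 3.4]{BDDD}. The condition there, $\limsup_{i\le j}\psi_{i,j}=1$, follows from (c) and implies (b), whether one or both indices are sent to infinity.

\section{Proof of Mixing Results}

\subsection{Bounded Alphabets}

\begin{Lemma}\label{glue}
Let $B$ be a Borel set with $B\cap f^k(B)=\emptyset$, and let $u,v$ be bounded Borel functions. Then some $\varphi\in L^p(\mu)$ satisfies
\[
\|\varphi-u\|,\ \|T_f^k\varphi-v\|\ \le\ (\sup|u|+\sup|v|)\,(1-\mu(B))^{1/p}.
\]
\end{Lemma}

\begin{proof}
Take $\varphi=u$ on $B$ and $\varphi=v\circ f^{-k}$ off $B$. Both $\varphi-u$ and $\varphi\circ f^k-v$ vanish on $B$, and both are bounded by $\sup|u|+\sup|v|$.
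\end{proof}

\begin{Lemma}\label{digits}
If $\beta_n\le k<\beta_{n+1}$, then $x$ and $f^k(x)$ differ in coordinate $n$ or in coordinate $n+1$, for every $x\in\A$.
\end{Lemma}

\begin{proof}
Otherwise $t=r_{n+2}(f^k(x))-r_{n+2}(x)$ satisfies $|t|<\beta_n$. Then $0<k-t<\beta_{n+1}+\beta_n\le\beta_{n+2}$, whereas $\beta_{n+2}$ divides $k-t$ by \eqref{res}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
For each $n$, choose a digit $a_n$ with $\mu_n(a_n)=\eta_n$.

$(\Leftarrow)$ Given nonempty open sets $U,V$, pick bounded Borel functions $u\in U$ and $v\in V$. For $\beta_n\le k<\beta_{n+1}$, let
\[
B_k=\{x\in\A: x_n=a_n,\ x_{n+1}=a_{n+1}\}.
\]
By Lemma~\ref{digits}, $B_k\cap f^k(B_k)=\emptyset$. Also $\mu(B_k)=\eta_n\eta_{n+1}\to1$ as $k\to\infty$. Lemma~\ref{glue} gives functions $\varphi_k\to u$ with $T_f^k\varphi_k\to v$. Hence $T_f^k(U)$ meets $V$ for all large $k$.

$(\Rightarrow)$ Let $a<b$ be digits in $A_n$, let $k=(b-a)\beta_n$, and let $\varphi\in L^p(\mu)$. On the slice $\{x_n=a\}$, the map $f^k$ turns $a$ into $b$ and changes nothing else. So $\varphi$ on $\{x_n=b\}$ and $T_f^k\varphi$ on $\{x_n=a\}$ are the same function $g_b$ of the remaining coordinates. Write $\|\cdot\|_*$ for the $L^p$ norm of the probability measure $\bigotimes_{i\ne n}\mu_i$. Since $\|g_b\|_*+\|g_b-1\|_*\ge1$, we get
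\begin{equation}\label{key}
\begin{aligned}
\|\varphi\|+\|T_f^k\varphi-1\|
&\ge\mu_n(b)^{1/p}\|g_b\|_*+\mu_n(a)^{1/p}\|g_b-1\|_*\\
&\ge\min\{\mu_n(a),\mu_n(b)\}^{1/p}.
\end{aligned}
\end{equation}
Fix $\varepsilon>0$. By mixing, there is $k_0$ such that for every $k\ge k_0$ some $\varphi$ makes the left side less than $\varepsilon$. Once $\beta_n\ge k_0$, we may apply \eqref{key} to the pair formed by $a_n$ and any other digit, and that digit must have weight less than $\varepsilon^p$. Thus $1-\eta_n\le\varepsilon^p\sup_i\alpha_i$ for all large $n$, and $\eta_n\to1$.
\end{proof}

\subsection{Arbitrary Alphabets}

For necessity we now sum over the slices. For sufficiency we replace the heaviest digit by all digits that outweigh a few prescribed translates, as in a likelihood ratio test.

\begin{proof}[\bf Proof of Theorem~\ref{general}]
$(\Rightarrow)$ Let $1\le d<\alpha_n$ and $k=d\beta_n$, and define $g_b$ as above. One of $\|g_b\|_*$ and $\|g_b-1\|_*$ is at least $1/2$. Therefore every $\varphi\in L^p(\mu)$ satisfies
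\begin{align*}
\|\varphi\|^p+\|T_f^k\varphi-1\|^p
&\ge\sum_{b=d}^{\alpha_n-1}\bigl(\mu_n(b)\|g_b\|_*^p+\mu_n(b-d)\|g_b-1\|_*^p\bigr)\\
&\ge2^{-p}\sum_{a\in\Z}\min\{\mu_n(a),\mu_n(a+d)\}.
\end{align*}
By mixing, the infimum of the left side over $\varphi$ tends to $0$ as $k\to\infty$. Since $k\ge\beta_n$ for every $d$, it follows that $\omega_n\to0$.

$(\Leftarrow)$ Let $\beta_n\le k<\beta_{n+1}$ and $i\in\{n,n+1\}$. The map $f^k$ changes coordinate $i$ by one of the integers $k_i$, $k_i+1$, $k_i-\alpha_i$, $k_i+1-\alpha_i$. Let $S_i$ consist of the nonzero ones and their negatives, so that $|S_i|\le8$. Put
\[
G_i=\{a\in A_i:\mu_i(a)>\mu_i(a+s)\text{ for all }s\in S_i\}.
\]
For each $s\in S_i$, the digits with $\mu_i(a)\le\mu_i(a+s)$ have total weight at most $\omega_i$. Hence $B_k=\{x:x_n\in G_n,\ x_{n+1}\in G_{n+1}\}$ has measure at least $1-8(\omega_n+\omega_{n+1})$, which tends to $1$ as $k\to\infty$.

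Suppose that $x$ and $y=f^k(x)$ both lie in $B_k$. By Lemma~\ref{digits}, $x_i\ne y_i$ for some $i\in\{n,n+1\}$. Then $\pm(y_i-x_i)\in S_i$, which gives $\mu_i(x_i)>\mu_i(y_i)>\mu_i(x_i)$, a contradiction. So $B_k\cap f^k(B_k)=\emptyset$, and Lemma~\ref{glue} yields mixing as before.
\end{proof}

\section{Proof of Transitivity Results}

Here we approximate a function before passing to sets. This removes the tightness and compactness arguments of \cite{BDDD}.

\begin{proof}[\bf Proof of Theorem~\ref{trans}]
Clearly (c) implies (b).

(b) $\Rightarrow$ (a). Choose $A\subseteq\A_{i,j}$ of measure close to $1$ and $h\in\A_{i,j}$ with $A\cap(A+h)=\emptyset$. Then $h\ne0$, so $k=\sum_{s=i}^jh_s\beta_s\ge1$. The map $f^k$ acts on the block $(x_i,\dots,x_j)$ by adding $h$. Thus $B=\{x:(x_i,\dots,x_j)\in A\}$ is disjoint from $f^k(B)$ and has measure $\mu_{i,j}(A)$, which may be taken arbitrarily close to $1$. Lemma~\ref{glue} gives transitivity.

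(a) $\Rightarrow$ (c). Fix $i$, and let $c=\prod_{s<i}\min_{a\in A_s}\mu_s(a)>0$. Given $\varepsilon>0$, choose $k\ge1$ and $\varphi$ with
\[
\|\varphi\|<\varepsilon,\qquad\|T_f^k\varphi-1\|<\varepsilon .
\]
These conditions are open in $\varphi$, so we may assume that $\varphi$ depends on finitely many coordinates. Let $j\ge i$ be any index so large that $\varphi$ depends only on $x_0,\dots,x_j$ and $k<\beta_{j+1}$.

Split these coordinates as $(w,y)$, where $w$ lists the first $i$ of them and $y\in\A_{i,j}$. Split the digits of $k$ in the same way as $(q,h)$. Then $f^k$ sends $(0,y)$ to $(q,y+h)$. Put $g(y)=\varphi(q,y)$, so that $T_f^k\varphi(0,y)=g(y+h)$. The slices $\{w=q\}$ and $\{w=0\}$ have measure at least $c$, whence
\[
\int|g(y)|^p\,d\mu_{i,j}(y)<\frac{\varepsilon^p}{c},\qquad
\int|g(y+h)-1|^p\,d\mu_{i,j}(y)<\frac{\varepsilon^p}{c}.
\]
Let
\[
A=\{y:|g(y)|<\tfrac12,\ |g(y+h)-1|<\tfrac12\}.
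\]
If $y\in A$, then $|g(y+h)|>\frac12$, so $y+h\notin A$. By Markov's inequality, $\psi_{i,j}\ge\mu_{i,j}(A)\ge1-2(2\varepsilon)^p/c$. This holds for all large $j$, and $c$ does not depend on $\varepsilon$, so (c) follows.
\end{proof}

\end{document}
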